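# A short proof of the Arora–Ram formula for similarity classes of partial linear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a subspace of a finite vector space $V$. Arora and Ram found the number of linear maps similar to a given map $T:W\to V$. We prove their formula, together with the classification on which it rests, from one elementary lemma. Restricting $T$ to $T^{-1}(W)$ gives a partial map on $W$. The maps with a given restriction correspond to tuples of vectors that are independent modulo $W$, so they are all similar and are easy to count.

## 1. The theorem

All vector spaces are finite-dimensional over $\mathbb F_q$. For integers $m,b\ge 0$ put
$$
(m)_b=\prod_{j=0}^{b-1}(q^m-q^j),\qquad \gamma_m=(m)_m,\qquad {m\brack b}=\frac{(m)_b}{\gamma_b}.
$$
Thus ${m\brack b}$ is the number of subspaces of $\mathbb F_q^m$ of dimension $b$, and also the number of codimension $b$.

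A *partial map on $V$* is a linear map $T:W\to V$, where $W$ is a subspace of $V$. For $g\in GL(V)$, the conjugate $gTg^{-1}$ is a partial map with domain $gW$. Two partial maps are *similar* if they are conjugate.

The *chain* of $T$ is
$$
W_0=V,\qquad W_1=W,\qquad W_{i+1}=\{v\in W_i: Tv\in W_i\}\quad(i\ge1).
$$
It decreases to a subspace $U$, which is the largest $T$-invariant subspace. The operator $T|_U:U\to U$ is the *operator part* of $T$. The numbers $\lambda_i=\dim(W_{i-1}/W_i)$ are the *defect dimensions* of $T$. They form a partition $\lambda$ of $\dim V-\dim U$, as we check in Section 3. The *type* of $T$ is the pair $(\lambda,\mathcal I)$, where $\mathcal I$ is the list of invariant factors of the operator part.

Write $\deg\mathcal I$ for the sum of the degrees of the members of $\mathcal I$, and $\mathcal C(\mathcal I)$ for the set of square matrices of size $\deg\mathcal I$ with invariant factors $\mathcal I$. Partitions are padded with zeros, and we put
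$$
P(\lambda)=\prod_{i\ge1}q^{\lambda_{i+1}^2}{\lambda_i\brack\lambda_{i+1}}.
$$

**Theorem.** Let $\dim V=n$.

**(a)** Two partial maps on $V$ are similar if and only if they have the same type.

**(b)** Let $U\subseteq W\subseteq V$, with $\dim U=d$ and $\dim W=k$. Let $A$ be an operator on $U$, and let $\lambda$ be a partition of $n-d$ with $\lambda_1=n-k$. The number of maps $T:W\to V$ with operator part $A$ and defect dimensions $\lambda$ is
$$
q^{d(k-d)}\,\gamma_{k-d}\,P(\lambda).
$$

**(c)** Let $\mathcal I$ be a list of invariant factors of degree $d$, let $\lambda$ be a partition of $n-d$, and put $k=n-\lambda_1$. The partial maps on $V$ of type $(\lambda,\mathcal I)$ form one similarity class $\mathcal C(\lambda,\mathcal I)$, and
$$
|\mathcal C(\lambda,\mathcal I)|
=q^{\,d(k-d)+\sum_{i\ge2}\lambda_i^2}\;|\mathcal C(\mathcal I)|\,{n\brack k}{k\brack d}\,\prod_{i\ge1}{\lambda_i\brack\lambda_{i+1}}\;\prod_{j=0}^{k-d-1}(q^{k-d}-q^j).
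$$

## 2. Previous work and what is new

Part (c) is the main theorem of Arora and Ram [1, Cor. 4.8]. Part (b) is a form of [1, Thm. 4.6], and it contains their count of simple maps [1, Cor. 3.6] as the case $U=0$. Part (a) is in Gohberg, Kaashoek and van Schagen [2, Thm. III.1.4].

As in [1], the formula is stated in terms of the ordinary class size $|\mathcal C(\mathcal I)|$. That number is given by Philip Hall's formula [7, Eq. 1.107], which we do not need.

The only earlier proof of (b) and (c) that I know is the one in [1]. The later papers [5] and [6] quote these counts from there. That proof has three stages.

1. It classifies partial maps, building a similarity piecewise on $W+TW$ and checking that it is well defined and bijective (Lemma 2.4 and Proposition 2.5).
2. It treats the case $U=0$, in which $T$ is injective. It counts the flags $(W_i)$, then the flags $(TW_i)$ subject to intersection conditions, and then the isomorphisms between the two flags. The resulting product of $q$-multinomial coefficients and group orders is then simplified (Lemmas 3.2 and 3.4, Theorem 3.5).
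3. It reduces the general case to $U=0$ by passing to $V/U$, showing that the defect dimensions are unchanged, and counting lifts (Lemmas 4.1 and 4.2, Proposition 4.5).

**What is new here is the proof.** Restriction to $T^{-1}(W)$ is not a new operation: it is used for the classification in [2, Ch. III, Lemma 3.3] and [1, Lemma 2.4], and our induction for (a) follows theirs. The new point is that the same step also does the counting. When the restriction is viewed as a partial map *on $W$*, the number of maps $T$ that produce it depends only on dimensions.

This replaces stages 2 and 3 by a recursion with three factors. There are no flags to count, no separate injective case and no quotient by $U$. The description of the fibres also reduces the piecewise construction in stage 1 to a change of basis. Apart from elementary linear algebra, we use only the fact that invariant factors classify operators.

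## 3. The proof

For a partial map $T:W\to V$, define the *derived map* to be the restriction
$$
T':T^{-1}(W)\to W,
$$
regarded as a partial map on $W$. Its chain is $W_1\supseteq W_2\supseteq\cdots$, directly from the definition. Hence:

> $(*)$ $T'$ has the same operator part as $T$, and its defect dimensions are $\lambda^-=(\lambda_2,\lambda_3,\dots)$.

Since $W_2$ is the kernel of the map $W\to V/W$ induced by $T$, we have $\lambda_2\le\lambda_1$. Applying this to $T',T'',\dots$ shows that $\lambda$ is a partition.

**Lemma.** Let $X\subseteq W\subseteq V$, and put $k=\dim W$, $a=\dim(V/W)$ and $b=\dim(W/X)$. For every linear map $R:X\to W$, there are exactly $q^{kb}(a)_b$ maps $T:W\to V$ with $T'=R$. They are all similar.

*Proof.* Let $e_1,\dots,e_b$ be a basis of a complement of $X$ in $W$. An extension $T:W\to V$ of $R$ is given by an arbitrary choice of the vectors $v_j=Te_j\in V$. For $x\in X$ we have $Rx\in W$, so $T(x+\sum c_je_j)$ lies in $W$ exactly when $\sum c_jv_j$ does. Thus $T^{-1}(W)=X$ exactly when $v_1,\dots,v_b$ are independent modulo $W$. Choosing these vectors one at a time gives
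$$
\prod_{j=0}^{b-1}(q^{k+a}-q^{k+j})=q^{kb}(a)_b
$$
possibilities.

Let $T$ and $\widetilde T$ correspond to two such tuples $(v_j)$ and $(\tilde v_j)$. Both tuples are independent modulo $W$, so some $g\in GL(V)$ fixes $W$ pointwise and sends each $v_j$ to $\tilde v_j$. Then $gTg^{-1}=gT$, and this map agrees with $\widetilde T$ on $X$ and on each $e_j$. ∎

**Proof of (a).** Conjugation by $g$ carries the chain of $T$ to the chain of $gTg^{-1}$, so it preserves the type.

Conversely, let $T$ and $\widetilde T$ both have type $(\lambda,\mathcal I)$. We use induction on $n$. If $\lambda_1=0$, they are operators on $V$ with the same invariant factors, so they are similar.

Otherwise both domains have dimension $n-\lambda_1<n$. After conjugating $\widetilde T$, we may assume that they are the same subspace $W$. By $(*)$ and induction, $hT'h^{-1}=\widetilde T'$ for some $h\in GL(W)$. Extend $h$ to any $g\in GL(V)$. Then $gTg^{-1}$ and $\widetilde T$ have the same domain and the same derived map, so they are similar by the Lemma. ∎

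**Proof of (b).** We use induction on $n$. If $\lambda_1=0$, then $U=W=V$, the only map is $A$, and the formula gives $1$.

Otherwise $k<n$. Put $a=\lambda_1$, $b=\lambda_2$ and $r=k-d$, so that $\lambda^-$ is a partition of $r$ with first part $b$. By $(*)$, each map to be counted arises exactly once from the following choices.

- Choose the domain $X$ of $T'$, a subspace of codimension $b$ in $W$ that contains $U$. There are ${r\brack b}$ choices.
- Choose $T':X\to W$ with operator part $A$ and defect dimensions $\lambda^-$. By induction there are $q^{d(r-b)}\gamma_{r-b}P(\lambda^-)$ choices.
- Choose $T$ with this derived map. By the Lemma there are $q^{kb}(a)_b$ choices.

By definition ${r\brack b}(a)_b={a\brack b}(r)_b$. Since $k=d+r$, we also have $d(r-b)+kb=dr+b(r-b)+b^2$. The product of the three counts is therefore
$$
q^{dr}\cdot\Big((r)_b\,q^{b(r-b)}\gamma_{r-b}\Big)\cdot\Big(q^{b^2}{a\brack b}P(\lambda^-)\Big).
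$$
The first expression in large parentheses is $\gamma_r=\prod_{j=0}^{r-1}(q^r-q^j)$, split after its first $b$ factors. The second is $P(\lambda)$. ∎

**Proof of (c).** Choose the domain $W$ in ${n\brack k}$ ways, the subspace $U\subseteq W$ in ${k\brack d}$ ways, and the operator $A$ on $U$ in $|\mathcal C(\mathcal I)|$ ways. Multiplying by the count in (b) gives the stated number of maps of type $(\lambda,\mathcal I)$. This number is positive, and by (a) these maps form one similarity class. ∎

Omitting the choice of $W$ gives the count for a fixed domain, which is [1, Cor. 4.7].

## 4. Summing over the defect dimensions

This section is not needed for the Theorem. It shows that the same recursion gives the remaining enumerative results of [1], where they are obtained by dissecting Young diagrams into Durfee squares.

**Corollary.** Let $U\subseteq W\subsetneq V$ have dimensions $d,k,n$, and let $A$ be an operator on $U$. The number of maps $T:W\to V$ with operator part $A$ is $\prod_{j=d+1}^{k}(q^n-q^j)$.

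*Proof.* For $a\ge1$ and $r\ge0$, let $F(a,r)$ be the sum of $P(\lambda)$ over the partitions $\lambda$ of $a+r$ with $\lambda_1=a$. We claim that
$$
F(a,r)=q^r{a+r-1\brack r},
$$
which is equivalent to [1, Prop. 3.9]. For $r=0$ both sides equal $1$. For $r\ge1$, group the partitions by $b=\lambda_2$ and use induction on $r$:
$$
F(a,r)=\sum_{b=1}^{r}q^{b^2}{a\brack b}F(b,r-b)
=q^r\sum_{b=1}^{r}q^{b(b-1)}{a\brack b}{r-1\brack r-b}
=q^r{a+r-1\brack r}.
$$
The last step is the $q$-Vandermonde identity
$$
{a+m\brack r}=\sum_{b=0}^{r}q^{b(m-r+b)}{a\brack b}{m\brack r-b}
$$
with $m=r-1$, for which the term $b=0$ vanishes.

Now take $a=n-k$ and $r=k-d$. By (b), the required number is
$$
q^{dr}\gamma_rF(a,r)=q^{(d+1)r}\,(n-d-1)_r=\prod_{j=d+1}^{k}(q^n-q^j).\qquad∎
$$

The case $U=0$ is the theorem of Helmke, Jordan and Lieb [3, Thm. 1] in the form given in [1, Cor. 3.10]. Multiplying by ${k\brack d}|\mathcal C(\mathcal I)|$ gives Ram's count [4, Thm. 3.8] of the maps $W\to V$ whose operator part has invariant factors $\mathcal I$, which is [1, Cor. 4.9].
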